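\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.2cm,right=2.2cm,top=2.2cm,bottom=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\BV}[1]{\Vert #1 \Vert_{\mathrm{BV}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

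\title[From one Stein inequality to moderate deviations]{A short proof of moderate deviations \\ for Rademacher functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Cram\'er-type moderate deviation theorem of Butzek, Eichelsbacher and Redno\ss{} for functionals over infinitely many Rademacher random variables. It rests on a single Malliavin--Stein inequality, which is applied to the exponential function and to the solution of an exponentially centered Stein equation. No decomposition according to the values of the functional is needed. Two hypotheses of the theorem are removed, and its constant is lowered from 25 to 10.
\end{abstract}

\maketitle

\section{Introduction and applications}

\noindent In 1938, Cram\'er \cite{C38} determined how far into the tails the normal approximation stays accurate in the relative sense. Let $W_n$ be the standardized sum of $n$ i.i.d.\ random variables whose moment generating function is finite near the origin, and let $\Phi$ be the standard normal distribution function. Then
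\begin{align}\label{Cramer}
\frac{\Pp(W_n>z)}{1-\Phi(z)} = 1+O(1)\,\frac{1+z^3}{\sqrt n} \quad\text{for}\quad 0\le z\le n^{1/6},
\end{align}
see \cite[Chapter~8]{Pe75}. Estimates of this ratio are called moderate deviations of Cram\'er-type. Under dependence they were obtained with Stein's method by Rai\v{c} \cite{R07}, by Chen, Fang and Shao \cite{CFS13} and, for unbounded exchangeable pairs, by Zhang \cite{Z23}. An approach through $p$-Wasserstein bounds is due to Fang and Koike \cite{FK23}.

For a functional $F$ of an infinite Rademacher sequence, such an estimate is the main theorem of Butzek, Eichelsbacher and Redno\ss{} \cite[Theorem~3.1]{BER}. Their proof follows the scheme of \cite{Z23}. It takes two error terms from the proof of the Kolmogorov bound in \cite{ERTZ}, and it bounds the moment generating function by a separate Malliavin computation. Each error term is then split over the events $\{F<0\}$, $\{0\le F\le z\}$ and $\{F>z\}$. On the middle event the solution of the Stein equation grows like $e^{F^2/2}$, whereas the hypotheses only control weights $e^{tF}$. Therefore $[0,z]$ is cut into unit intervals, each with its own $t$, as in \cite[Lemma~5.2]{CFS13}.

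Our aim is to prove the same theorem without these decompositions. In the Stein equation we center the indicator by an exponential in place of a constant:
\begin{align}\label{Stein}
w\,g_z(w)-g_z'(w)=\ind{w>z}-(1-\Phi(z))\,e^{zw-z^2/2}.
\end{align}
We show that $g_z'(w)$ is $e^{z(w-z)}$ times a function of total variation at most $3$, for every $z\ge0$. Thus the one weight $e^{zF}$ serves on the whole real line. It then suffices to prove one inequality, for test functions whose derivative is an exponential times a function of bounded variation. Applied to $g_z$, it compares the tail of $F$ with its moment generating function. Applied to $e^{tw}$, it compares that function with the Gaussian one.

The ingredients have the following origins. The idea of building Cram\'er's transform into the Stein equation is due to Rai\v{c} \cite{R07}, and no novelty is claimed for \eqref{Stein} itself. Exponentially weighted test functions are also used by Liu, Liu and Lu \cite{LLL26}, together with a concentration inequality, for Stein identities with boundedly supported kernels. Our remainder estimate is the monotonicity argument of Shao and Zhang \cite{SZ19}, in the discrete form of \cite{ERTZ} and \cite[Lemma~3.5]{BER}. The differential inequality for the moment generating function is a standard device, see \cite{Ch07,CFS13,Z23,BER}. What we add is the bounded variation formulation, which merges these steps into one, and the uniform bound on the variation. The proof uses no estimate from any of these papers.

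\subsection{Application to infinite weighted sums}
We illustrate the theorem in a classical situation. Let $(X_k)_{k\in\N}$ be independent with $\Pp(X_k=\pm1)=\frac12$, let $a\in l^2(\N)$ have norm one, and put
\begin{align*}
S:=\sum_{k\in\N}a_kX_k,\qquad C_a:=\norm{a}_{l^4(\N)}^2 .
\end{align*}

\begin{corollary}\label{Cor:sums}
For all $z\ge0$,
\begin{align*}
\abs{\frac{\Pp(S>z)}{1-\Phi(z)}-1}\le 20\,e^{z^2(1+z)C_a}(1+z^2)(1+z)\,C_a .
\end{align*}
\end{corollary}

\begin{example}
For $a_k=n^{-1/2}\ind{k\le n}$ we have $C_a=n^{-1/2}$, which gives the range and the error term of \eqref{Cramer}.
\end{example}

\subsection{Application to 2-runs and subgraph counts}
The results of \cite{BER} on infinite weighted 2-runs and on subgraph counts in the Erd\H{o}s--R\'enyi random graph are obtained by checking conditions \eqref{A1} and \eqref{A2} below. Those computations do not depend on how the general theorem is proved, and we do not revisit them. They can be inserted into Theorem~\ref{Thm:main} as they stand.

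\medskip
The paper is organized as follows. Section 2 contains the Malliavin operators and a few elementary facts on real functions. The main theorem is stated and completely proved in Section 3. Corollary~\ref{Cor:sums} is deduced in Section 4.

\section{Preliminaries}

\noindent We use the standard discrete Malliavin calculus, for which we refer to \cite{Pr08} and \cite[Section~2.2]{ERTZ}. Let $X=(X_k)_{k\in\N}$ be independent random variables with
\begin{align*}
\Pp(X_k=1)=p_k\in(0,1),\qquad \Pp(X_k=-1)=q_k=1-p_k,
\end{align*}
and write $L^2:=L^2(\Omega,\sigma(X),\Pp)$. For $G\in L^2$, let $G_k^{\pm}$ be the value of $G$ when $X_k$ is set to $\pm1$. The discrete gradient $DG=(D_kG)_{k\in\N}$ and its domain are
\begin{align*}
D_kG:=\sqrt{p_kq_k}\,(G_k^+-G_k^-),\qquad \D^{1,2}:=\big\{G\in L^2:\E[\norm{DG}_{l^2(\N)}^2]<\infty\big\}.
\end{align*}
The divergence $\delta$ is the adjoint of $D$. With $\langle\cdot,\cdot\rangle$ the scalar product of $l^2(\N)$, this means
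\begin{align}\label{duality}
\E[\langle DG,u\rangle]=\E[G\,\delta(u)],\qquad G\in\D^{1,2},\ u\in\Dom(\delta)\subset L^2(\Omega;l^2(\N)).
\end{align}
The Ornstein--Uhlenbeck operator $L$ and its pseudo-inverse $L^{-1}$ vanish on constants and multiply the $n$th Rademacher chaos by $-n$ and $-1/n$, respectively. The identity $L=-\delta D$ and \eqref{duality} give, for centered $F\in L^2$, the integration by parts formula
\begin{align}\label{parts}
\E[FG]=\E[\langle DG,-DL^{-1}F\rangle],\qquad G\in\D^{1,2}.
\end{align}

Next we fix some conventions for real functions. Monotonicity is meant in the weak sense. For a locally absolutely continuous function $f$, the symbol $f'$ denotes the left-continuous version of its derivative, which will always exist. If $v:\R\to\R$ is left-continuous and of bounded variation, then $\BV{v}$ denotes the sum of $|v(-\infty)|$ and the total variation of $v$. By the Jordan decomposition,
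\begin{align}\label{Jordan}
v=v_1-v_2,\qquad \sup v_1+\sup v_2=\BV{v},
\end{align}
where $v_1$ and $v_2$ are non-negative, increasing and left-continuous.

Finally, the Stein equation will be solved in terms of the Mills ratio
\begin{align*}
r(x):=\sqrt{2\pi}\,e^{x^2/2}(1-\Phi(x))=\int_0^\infty e^{-sx-s^2/2}\,ds .
\end{align*}
The first expression gives
\begin{align}\label{Mills1}
r'(x)=xr(x)-1,\qquad r(0)=\sqrt{\pi/2}.
\end{align}
The second shows that $r$ and $-r'$ are positive and decrease to $0$ as $x\to\infty$. Moreover, for $x\ge0$,
\begin{align}\label{Mills2}
(1+x)r(x)-1=r(x)+r'(x)=\int_0^\infty(1-s)e^{-sx-s^2/2}\,ds\ge e^{-x}\big(\sqrt{\pi/2}-1\big)>0,
\end{align}
because $(1-s)e^{-sx}\ge(1-s)e^{-x}$ for all $s\ge0$.

\section{Main Results}

\noindent The following is \cite[Theorem~3.1]{BER} in a slightly stronger form.

\begin{theorem}[Moderate deviations for Rademacher functionals]\label{Thm:main}
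Let $F\in\D^{1,2}$ be centered, and suppose that
\begin{align*}
u:=\Big(\frac{1}{\sqrt{p_kq_k}}\,D_kF\,\abs{D_kL^{-1}F}\Big)_{k\in\N}\in\Dom(\delta).
\end{align*}
Let $A>0$, and let $\gamma_1,\gamma_2:[0,A]\to[0,\infty)$ be increasing functions such that, for each $t\in[0,A]$, we have $e^{tF}\in\D^{1,2}$ and
\begin{align}
\E\big[\abs{1-\langle DF,-DL^{-1}F\rangle}e^{tF}\big]&\le\gamma_1(t)\,\E[e^{tF}],\tag{A1}\label{A1}\\
\E\big[\abs{\delta(u)}e^{tF}\big]&\le\gamma_2(t)\,\E[e^{tF}].\tag{A2}\label{A2}
\end{align}
Put $\gamma:=\gamma_1+\gamma_2$. If $d_0\ge0$ and $z\in[0,A]$ satisfy $\frac{z^2}{2}\gamma(z)\le d_0$, then
\begin{align*}
\abs{\frac{\Pp(F>z)}{1-\Phi(z)}-1}\le 10\,e^{d_0}(1+z^2)\,\gamma(z).
\end{align*}
\end{theorem}

From now on we write
\begin{align*}
M(t):=\E[e^{tF}],\qquad m(t):=e^{-t^2/2}M(t).
\end{align*}
The same argument yields a version without $d_0$, corresponding to \cite[Theorem~3.2]{BER}, and a smaller error when $m(z)$ is kept as a correction factor.

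\begin{theorem}\label{Thm:second}
In the setting of Theorem~\ref{Thm:main}, every $z\in[0,A]$ satisfies
\begin{align}
\abs{\frac{\Pp(F>z)}{1-\Phi(z)}-1}&\le 10\,e^{z^2\gamma(z)/2}(1+z^2)\,\gamma(z),\label{free}\\
\abs{\frac{\Pp(F>z)}{(1-\Phi(z))\,m(z)}-1}&\le 8\,(1+z)\,\gamma(z).\label{corrected}
\end{align}
\end{theorem}

\begin{remark}
In \cite{BER} the range is written as $0\le z\le A_0(d_0)$, where $A_0(d_0)$ is the largest $t\in[0,A]$ with $t^2\gamma(t)/2\le d_0$. Since $\gamma$ is increasing, Theorem~\ref{Thm:main} covers this range. The constant in \cite{BER} is $25$. It is also assumed there that $\Var(F)=1$ and that $Ff_z(F)+\ind{F>z}\in\D^{1,2}$ for all $z$, with $f_z$ the solution of the classical Stein equation. Neither assumption is needed here.
\end{remark}

The proof uses two lemmas. The first contains all of the Malliavin calculus, and the second is deterministic.

\begin{lemma}[Weighted Stein inequality]\label{Lem:Stein}
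In the setting of Theorem~\ref{Thm:main}, let $t\in[0,A]$ and let $f$ be locally absolutely continuous with $f'(w)=e^{tw}v(w)$, where $v$ is left-continuous and of bounded variation. Then
\begin{align*}
\abs{\E[Ff(F)-f'(F)]}\le\BV{v}\,\gamma(t)\,M(t).
\end{align*}
\end{lemma}

\begin{proof}
Since $\E[F]=0$, we may take $f(0)=0$. By \eqref{Jordan} and linearity, it suffices to prove the bound $\gamma(t)M(t)$ when $v$ is increasing with values in $[0,1]$. Then $f'$ is increasing and $0\le f'(w)\le e^{tw}$.

Let $\eta(w):=\int_0^we^{tx}\,dx$, so that $\eta(F)\in\D^{1,2}$ by assumption. We may suppose that $v$ is Lipschitz. Indeed, the increasing Lipschitz functions $v_n(w):=\int_0^1v(w-s/n)\,ds$ take values in $[0,1]$ and converge pointwise to $v$, and dominated convergence applies with the majorant $|F\eta(F)|+e^{tF}$. For Lipschitz $v$, the increments of $f$ and $f'$ are bounded by a constant times those of $\eta$. Hence $f(F),f'(F)\in\D^{1,2}$.

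Now put
\begin{align*}
R_k:=D_kf(F)-f'(F)D_kF=\sqrt{p_kq_k}\int_{F_k^-}^{F_k^+}\big(f'(x)-f'(F)\big)\,dx .
\end{align*}
As $F\in\{F_k^+,F_k^-\}$ and $f'$ is increasing,
\begin{align*}
|R_k|\le\sqrt{p_kq_k}\,(F_k^+-F_k^-)\big(f'(F_k^+)-f'(F_k^-)\big)=\frac{D_kF\;D_kf'(F)}{\sqrt{p_kq_k}} .
\end{align*}
We multiply by $|D_kL^{-1}F|$, sum over $k$, and use \eqref{duality} and \eqref{A2}:
\begin{align}\label{remainder}
\E\abs{\langle R,-DL^{-1}F\rangle}\le\E[\langle Df'(F),u\rangle]=\E[f'(F)\,\delta(u)]\le\gamma_2(t)M(t).
\end{align}
On the other hand, \eqref{parts} gives
\begin{align*}
\E[Ff(F)-f'(F)]=\E\big[f'(F)\big(\langle DF,-DL^{-1}F\rangle-1\big)\big]+\E[\langle R,-DL^{-1}F\rangle].
\end{align*}
The claim follows from \eqref{A1} and \eqref{remainder}.
\end{proof}

\begin{lemma}[Solution of the exponentially centered Stein equation]\label{Lem:solution}
For every $z\ge0$ there is a locally absolutely continuous function $g_z$ which satisfies \eqref{Stein} for all $w\in\R$, and for which
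\begin{align*}
g_z'(w)=e^{z(w-z)}\,v(w-z)
\end{align*}
with a left-continuous function $v$ such that $\BV{v}\le3$.
\end{lemma}

\begin{proof}
Write $y:=w-z$ and $c:=r(z)/\sqrt{2\pi}\le\frac12$. The right-hand side of \eqref{Stein} is then $\ind{y>0}-ce^{zy}$. Define
\begin{align*}
g_z(w):=\begin{cases} ce^{zy}\,r(-y), & y\le0,\\ r(w)-ce^{zy}\,r(y), & y>0.\end{cases}
\end{align*}
Both branches equal $r(z)/2$ at $y=0$. By \eqref{Mills1}, the operator $g\mapsto wg-g'$ maps $r(w)$ to $1$ and $e^{zy}r(\pm y)$ to $\pm e^{zy}$. This proves \eqref{Stein}. Differentiation gives $g_z'(w)=e^{zy}v(y)$ with
\begin{align*}
v(y)=\begin{cases} cz\,r(-y)-c\,r'(-y), & y\le0,\\ e^{-zy}\,r'(z+y)-cz\,r(y)-c\,r'(y), & y>0.\end{cases}
\end{align*}
Let $b:=cz\,r(0)=zr(z)/2$, and recall that $r$ and $-r'$ decrease to $0$. On $(-\infty,0]$ the function $v$ increases from $0$ to $b+c$. On $(0,\infty)$ its three summands tend monotonically to $0$, starting from $r'(z)=2b-1<0$, from $-b$ and from $c$, respectively. In particular $v(0+)=v(0)-1$. Adding up the variations, we get
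\[
\BV{v}\le(b+c)+1+\big((1-2b)+b+c\big)=2+2c\le3.\qedhere
\]
\end{proof}

It remains to apply Lemma~\ref{Lem:Stein} twice.

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Since $|F|(1+e^{AF})$ is integrable, $M$ is continuously differentiable on $[0,A]$ with $M'(t)=\E[Fe^{tF}]$. Lemma~\ref{Lem:Stein} for $f(w)=e^{tw}$, that is $v\equiv t$, yields $|M'(t)/M(t)-t|\le t\gamma(t)$. Integrating over $[0,z]$ and using that $\gamma$ is increasing, we obtain
\begin{align}\label{mgf}
\abs{\log m(z)}\le\frac{z^2}{2}\gamma(z)\le d_0 .
\end{align}
Next take $t=z$ and $f=g_z$. By \eqref{Stein} and the two lemmas,
\begin{align*}
\abs{\Pp(F>z)-(1-\Phi(z))\,m(z)}\le3e^{-z^2}\gamma(z)M(z)=3e^{-z^2/2}\gamma(z)\,m(z).
\end{align*}
By \eqref{Mills2} we have $e^{-z^2/2}\le\sqrt{2\pi}\,(1+z)(1-\Phi(z))$. As $3\sqrt{2\pi}<8$, it follows that
\begin{align}\label{tail}
\abs{\frac{\Pp(F>z)}{1-\Phi(z)}-m(z)}\le8(1+z)\,\gamma(z)\,m(z).
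\end{align}
Finally, \eqref{mgf} and $|e^x-1|\le|x|e^{|x|}$ give $m(z)\le e^{d_0}$ and $|m(z)-1|\le e^{d_0}z^2\gamma(z)/2$. Therefore
\begin{align*}
\abs{\frac{\Pp(F>z)}{1-\Phi(z)}-1}\le e^{d_0}\Big(8+8z+\frac{z^2}{2}\Big)\gamma(z)\le10\,e^{d_0}(1+z^2)\,\gamma(z),
\end{align*}
where the last step uses $8z\le2+8z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:second}]
Given $z\in[0,A]$, choose $d_0=z^2\gamma(z)/2$. Then Theorem~\ref{Thm:main} gives \eqref{free}, and \eqref{corrected} is \eqref{tail} divided by $m(z)$.
\end{proof}

\section{Proofs: Infinite weighted sums}

\begin{proof}[Proof of Corollary~\ref{Cor:sums}]
We check the hypotheses of Theorem~\ref{Thm:main} for $F=S$ and arbitrary $A>0$. Here $D_kS=-D_kL^{-1}S=a_k$, so $S\in\D^{1,2}$ and \eqref{A1} holds with $\gamma_1=0$. Further, $\E[e^{tS}]=\prod_k\cosh(ta_k)\le e^{t^2/2}$ and $D_ke^{tS}=\sinh(ta_k)\,e^{t(S-a_kX_k)}$. Hence
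\begin{align*}
\E\big[\norm{De^{tS}}_{l^2(\N)}^2\big]\le e^{2t^2}\sum_{k\in\N}\sinh^2(ta_k)<\infty,
\end{align*}
and $e^{tS}\in\D^{1,2}$. The sequence $u_k=2a_k|a_k|$ is deterministic with $\norm{u}_{l^2(\N)}=2C_a$, so $u\in\Dom(\delta)$ and $\delta(u)=\sum_ku_kX_k$.

Under the probability measure with density $e^{tS}/M(t)$, the $X_k$ are independent, with means $\tanh(ta_k)$ and variances at most one. Bounding the first absolute moment of $\delta(u)$ by its standard deviation plus the modulus of its mean, we get
\begin{align*}
\frac{\E[|\delta(u)|e^{tS}]}{M(t)}\le\norm{u}_{l^2(\N)}+t\sum_{k\in\N}|u_ka_k|\le2(1+t)\,C_a
\end{align*}
by the Cauchy--Schwarz inequality. Thus \eqref{A2} holds with $\gamma_2(t)=2(1+t)C_a$, and \eqref{free} gives the result.
\end{proof}

\end{document}
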